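\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[vcentermath]{youngtab}

\newcommand\Sym{{\mathcal S}}
\newcommand\A{{\mathcal A}}
\newcommand\U{{\mathcal U}}
\newcommand\Z{{\mathcal Z}}
\newcommand\T{{\mathcal T}}
\newcommand\x{{\mathbf x}}
\newcommand\one{{\mathbf 1}}
\newcommand\CC{{\mathbb C}}
\newcommand\tX{{\widetilde X}}
\DeclareMathOperator\Des{Des}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ex}{Example}

\title{Arc Permutations, One Letter at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elizalde and Roichman proved that the descent set has the same distribution on
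non-unimodal arc permutations as on standard Young tableaux whose shape is a hook
plus one box. We give a short proof from the definitions: deleting the last letter
of a permutation and deleting the largest entry of a tableau lead to the same
recurrence. Their other two principal results, Regev's character formula and the
description of the diameter and geodesics of the graph of arc permutations, also
receive direct proofs.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $1,2,\dots,n$ in order around a circle. An {\em arc permutation} lists these
numbers so that, at every moment, those already listed occupy consecutive points.
Adin and Roichman~\cite{AR} introduced these permutations in their work on flips of
triangulations, and Elizalde and Roichman~\cite{ER} developed their combinatorics.

Our main subject is the equidistribution theorem of~\cite{ER} (Theorem~7.7 in the
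arXiv version, whose numbering we follow, and Theorem~5 in the journal). It states that
$$\sum_{\pi\in\Z_n}\x^{\Des(\pi)}=\sum_{T\in\T_n}\x^{\Des(T)}\qquad(n\ge4).$$
Here $\Z_n$ consists of the arc permutations that are not unimodal, and $\T_n$
consists of the standard Young tableaux of the shapes $(k,2,1^{n-k-2})$. The theorem
implies that arc permutations form a Schur-positive set.

Two proofs appear in~\cite{ER}. One computes generating functions for arc
permutations, unimodal permutations and tableaux, and reconciles them by telescoping
sums. The other defines a bijection, with one rule for each of the two grid classes
that make up the arc permutations. The same authors later derived the
Schur-positivity from a general product theorem, whose proof uses descent
representations and Stanley's shuffling theorem~\cite{ERgrid}. Further bijections,
relating arc permutations to shuffles and to rotated descent classes, are due to
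Hamaker, Pawlowski and Sagan~\cite[Section~6]{HPS} and to Bloom, Elizalde and
Roichman~\cite[Section~6]{BER}.

In Section~\ref{sec:equid} we prove the theorem by induction on $n$
(Theorem~\ref{thm:main}). The point is that the last two letters of a permutation in
$\Z_n$ are consecutive integers, and that merging them has the same effect as
removing the entry $n$ from a tableau. Neither side has to be enumerated, and no map
between the two sides has to be constructed; the bijection of~\cite{ER} comes out as
a by-product. The only preparation is the elementary Claim~\ref{claim:basic}.
Comparing two families through their rules of growth is the familiar method of
generating trees; see West~\cite{West}.

In~\cite{ER}, equidistribution is combined with a character rule and a sign-reversing
involution to prove a formula conjectured by Regev. In Section~\ref{sec:regev} we
point out that this formula is the evaluation of a single determinant.

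In Section~\ref{sec:graph} we treat the graph of arc permutations. Unrolling the
circle gives its diameter, and the geodesics between $12\dots n$ and $n\dots21$,
without the lattice theory and pattern avoidance used in~\cite{ER}.
Sections~\ref{sec:equid}, \ref{sec:regev} and~\ref{sec:graph} are independent of one
another, and none of their proofs relies on a result of~\cite{ER}.

\section{Basic concepts}\label{sec:basic}

Let $[n]=\{1,\dots,n\}$. An {\em interval} is a set $[a,b]$ of consecutive integers,
and an {\em arc} is a subset of $[n]$ obtained by reducing an interval modulo $n$.
The complement of an arc is an arc. The letters $1$ and $n$ of a permutation in
$\Sym_n$ are called {\em extreme}.

For $\pi\in\Sym_n$, let $\Des(\pi)=\{i:\pi(i)>\pi(i+1)\}$. For a standard Young
tableau $T$, let $\Des(T)$ be the set of those $i$ for which $i+1$ is in a lower row
than $i$. We write $\x^D=\prod_{i\in D}x_i$.

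\begin{definition}
A permutation is an {\em arc permutation} if the letters of each prefix form an arc.
It is {\em left-unimodal} (resp.\ {\em right-unimodal}) if the letters of each prefix
(resp.\ suffix) form an interval, and {\em unimodal} if it is left- or right-unimodal.
We write $\A_n\supseteq\U_n$ for the sets of arc and of unimodal permutations in
$\Sym_n$, and put $\Z_n=\A_n\setminus\U_n$.
\end{definition}

\begin{ex}
The permutation $23145$ is left-unimodal, $15243$ is right-unimodal, and
$23154\in\Z_5$.
\end{ex}

\begin{claim}\label{claim:basic}
Let $n\ge2$.
\begin{itemize}
\item[(i)] An arc permutation is left-unimodal if and only if its last letter is
extreme, and right-unimodal if and only if its first letter is extreme.
\item[(ii)] Each $D\subseteq[n-1]$ is the descent set of exactly one left-unimodal
permutation in $\Sym_n$. Its first letter is $|D|+1$. Its last letter is $1$ if
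$n-1\in D$, and $n$ otherwise.
\end{itemize}
\end{claim}

\begin{proof}
(i) If the first $n-1$ letters form an interval, the last one is extreme. Conversely,
an arc that misses $1$ or $n$ is an interval. The second statement follows by
reversal, which preserves $\A_n$.

(ii) A permutation is left-unimodal exactly when each letter $\pi(i+1)$ is either
smaller than all earlier letters or larger than all of them. The first alternative
must hold for $i\in D$ and the second for $i\notin D$. This determines the
permutation, and shows that its first and last letters are as stated.
\end{proof}

Thus $\Z_n$ is the set of arc permutations that neither begin nor end with an extreme
letter.

\section{Equidistribution of descent sets}\label{sec:equid}

\subsection{A common recurrence}

Let $\T_n$ be the set of all standard Young tableaux of the shapes $(k,2,1^{n-k-2})$,
$2\le k\le n-2$. Such a shape consists of a hook and the box $(2,2)$.

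\begin{theorem}[{\cite[Theorem 7.7]{ER}}]\label{thm:main}
For $n\ge4$,
$$\sum_{\pi\in\Z_n}\x^{\Des(\pi)}=\sum_{T\in\T_n}\x^{\Des(T)}.$$
\end{theorem}

\begin{proof}
Fix $D\subseteq[n-1]$ and let $D'=D\setminus\{n-1\}$. Set $\varepsilon_n(D)=1$ if
\begin{itemize}
\item[(a)] $D'$ is neither $\emptyset$ nor $[n-2]$, and
\item[(b)] $D$ contains exactly one of $n-2$ and $n-1$,
\end{itemize}
and set $\varepsilon_n(D)=0$ otherwise. We show that, for each of the two families,
the number $c_n(D)$ of members of size $n$ with descent set $D$ satisfies
\begin{equation}\label{eq:rec}
c_n(D)=c_{n-1}(D')+\varepsilon_n(D).
\end{equation}
Since $\Z_3$ and $\T_3$ are both empty, this proves the theorem.

\medskip\noindent{\em Tableaux.}
Remove the entry $n$ from a tableau in $\T_n$ with descent set $D$.
\begin{itemize}
\item Suppose that $n$ is not in the box $(2,2)$. Then it ends the first column if
$n-1\in D$, and the first row otherwise. What remains is an arbitrary tableau in
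$\T_{n-1}$ with descent set $D'$. This case contributes $c_{n-1}(D')$.

\item Suppose that $n$ is in the box $(2,2)$. What remains is the unique hook tableau
with descent set $D'$, whose first column is $\{1\}\cup\{i+1:i\in D'\}$. The box
$(2,2)$ can be added to this hook if and only if (a) holds. Placing $n$ there makes
$n-1$ a descent exactly when $n-1$ is in the first row, that is, when $n-2\notin D$.
So the descent set is $D$ if and only if (b) holds. This case contributes
$\varepsilon_n(D)$.
\end{itemize}

\noindent{\em Permutations.}
Let $\sigma\in\Sym_{n-1}$ have descent set $D'$ and last letter $b$. {\em Split} this
letter as follows: add $1$ to every letter greater than $b$, and then replace $b$ by
the two letters $b+1,b$ if $n-1\in D$, and by $b,b+1$ otherwise. Every $\pi\in\Sym_n$
with descent set $D$ whose last two letters are consecutive integers arises from
exactly one $\sigma$. This includes every $\pi\in\Z_n$ with descent set $D$, because
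the last two letters of such a $\pi$ form an arc other than $\{1,n\}$.

Splitting a point of the circle into two neighboring points does not affect whether a
set of other points is an arc. Hence $\pi$ is an arc permutation if and only if
$\sigma$ is one. Also, $\pi$ begins with an extreme letter if and only if $\sigma$
does. It remains to examine the last letter, for $\sigma\in\A_{n-1}$.
\begin{itemize}
\item Suppose that $b$ is not extreme in $\sigma$. Then neither $b$ nor $b+1$ is
extreme in $\pi$, so $\pi\in\Z_n$ if and only if $\sigma\in\Z_{n-1}$. This case
contributes $c_{n-1}(D')$.

\item Suppose that $b$ is extreme in $\sigma$. By Claim~\ref{claim:basic}, $\sigma$ is
the unique left-unimodal permutation with descent set $D'$. Its first letter $|D'|+1$
is not extreme if and only if (a) holds. The last two letters of $\pi$ form the set
$\{1,2\}$ if $n-2\in D$, and the set $\{n-1,n\}$ otherwise. The non-extreme one comes
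last if and only if (b) holds. This case contributes $\varepsilon_n(D)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Unwinding the recurrence}

Call $i\in[n-2]$ a {\em turn} of $D\subseteq[n-1]$ if $D$ contains exactly one of $i$
and $i+1$. Conditions (a) and (b) say that $n-2$ is a turn, but not the first turn.
Iterating~\eqref{eq:rec} therefore gives the following count, which for permutations
is equivalent to~\cite[Proposition~8.2]{ER}.

\begin{corollary}
If $D$ has $t$ turns, then each of $\Z_n$ and $\T_n$ has exactly $\max\{t-1,0\}$
elements with descent set $D$.
\end{corollary}

\begin{remark}
Matching the cases of the proof gives a descent-set-preserving bijection
$\Z_n\to\T_n$. The box $(2,2)$ is filled at the step where an extreme letter is split,
and the later steps do not change the positions of the extreme letters. So the
bijection puts $\max\{\pi^{-1}(1),\pi^{-1}(n)\}+1$ in the box $(2,2)$, and it puts
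every other entry $i+1\ge2$ in the first column if $i\in\Des(\pi)$, and in the first
row otherwise. This is the map $\phi$ of~\cite[Section~7.4]{ER}.
\end{remark}

\begin{ex}
Starting from the left-unimodal permutation $2314$ and splitting three times, we get
$$\begin{array}{ccccccc}
2314&\to&23154&\to&231645&\to&2317465\\[6pt]
\young(124,3)&\to&\young(124,35)&\to&\young(1246,35)&\to&\young(1246,35,7)
\end{array}$$
\end{ex}

\section{Regev's formula}\label{sec:regev}

For $n\ge2$, let $\Sym_{n-1}$ act on $V=\{v\in\CC^{n-1}:v_1+\dots+v_{n-1}=0\}$ by
permuting coordinates. Let $\chi_n$ be the character of $\Sym_n$ induced from the
exterior algebra $\wedge V$.

\begin{theorem}[{\cite[Theorem 9.1]{ER}}]\label{thm:regev}
If $g\in\Sym_n$ has cycles of lengths $\mu_1,\dots,\mu_\ell$, exactly $s$ of which are
equal to $1$, then
$$\chi_n(g)=\frac s4\prod_{j=1}^{\ell}\bigl(1+(-1)^{\mu_j-1}\bigr).$$
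\end{theorem}

\begin{proof}
The formula for a character induced from $\Sym_{n-1}$ has one term for each fixed
point of $g$, namely the value of the original character on the cycle type left after
deleting that point. So both sides vanish if $s=0$. Otherwise we may assume that
$g(n)=n$, and $\chi_n(g)$ is $s$ times the trace of $g$ on $\wedge V$. This trace is
the sum of the products of all subfamilies of the eigenvalues of $g$ on $V$, which is
$\det(1+g|_V)$.

As an $\Sym_{n-1}$-module, $\CC^n$ is the sum of $V$ and two trivial modules. Hence
$\det(1+g|_{\CC^n})=4\det(1+g|_V)$. On $\CC^n$, a cycle of length $m$ gives a block
with characteristic polynomial $z^m-1$, and so contributes the factor $1+(-1)^{m-1}$
to $\det(1+g|_{\CC^n})$.
\end{proof}

\begin{remark}
In~\cite[Section~9]{ER} the space $V$ is said to have dimension $n-1$. The
decomposition of $\wedge V$ used there, and the value $\chi_n(1)=n2^{n-2}$ of the
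formula, show that the $(n-2)$-dimensional module above is the one intended. If $V$ is
replaced by $\CC^{n-1}$, the same proof gives $s/2$ in place of $s/4$.
\end{remark}

\begin{remark}
The determinant computation is classical, and we claim no novelty for it. The character
of $\wedge V$ is the sum of the hook characters, whose values were given by
Regev~\cite{Regev}; see also Taylor~\cite{Taylor}.
\end{remark}

\section{The graph of arc permutations}\label{sec:graph}

Let $n\ge3$. The graph $X_n$ has vertex set $\A_n$, and two permutations are joined
when they differ by exchanging the letters in two adjacent positions. Equivalently,
exactly one of their prefixes differs as a set. Write $e=12\dots n$ and
$w_0=n\dots21$.

Let $\Delta_n=\{(r,c):1\le r<c\le n\}$ be the shifted staircase, where $r$ is the row
and $c$ the column. A {\em shifted shape} is a subset of $\Delta_n$ closed under steps
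up and to the left within $\Delta_n$. A standard tableau of shape $\Delta_n$ is a way
to grow $\Delta_n$ from $\emptyset$ through shifted shapes, one box at a time. By
Schur's product formula~\cite[p.~267]{Macdonald}, the number of these tableaux is
$$g_n=\binom n2!\,\prod_{i=0}^{n-2}\frac{i!}{(2i+1)!}.$$

\begin{theorem}[{\cite[Theorem 6.1]{ER}}]\label{thm:graph}
Let $n\ge3$.
\begin{itemize}
\item[(i)] The graph $X_n$ has diameter $\binom n2$, attained by the pair $e,w_0$.
\item[(ii)] There are $2g_n$ geodesics from $e$ to $w_0$.
\item[(iii)] The vertices on these geodesics are the $2^n-2$ unimodal permutations.
\end{itemize}
\end{theorem}

\subsection{Unrolling the circle}

Let $\tX_n$ be the graph on the integer vectors $a=(a_1,\dots,a_{n-1})$ with all
$a_j-a_{j+1}\in\{0,1\}$, in which $a$ and $b$ are adjacent when $\|a-b\|=1$. Here
$\|x\|=\sum_j|x_j|$. The intervals $[a_j+1,a_j+j]$ are nested, and modulo $n$ they are
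the proper prefixes of an arc permutation $p(a)$. Every arc permutation has such a
{\em lift} $a$, unique up to adding a multiple of $n\one$, where $\one=(1,\dots,1)$.
Note that, for any two vertices $a$ and $b$,
\begin{equation}\label{eq:lip}
\text{consecutive entries of $b-a$ differ by at most $1$.}
\end{equation}

\begin{lemma}\label{lem:cover}
The map $p$ takes the walks starting at $a$ bijectively to the walks starting at
$p(a)$. The distance from $a$ to $b$ in $\tX_n$ is $\|a-b\|$.
\end{lemma}

\begin{proof}
Since $n\ge3$, distinct neighbors of $a$ map to distinct neighbors of $p(a)$.
Conversely, suppose that $p(b)$ differs from $p(a)$ only in the $j$th prefix. Then $n$
divides every entry of $b-a$ except the $j$th. By~\eqref{eq:lip} and $n\ge3$, these
multiples of $n$ are all equal, so we may choose the lift $b$ to make them zero. Then
$b$ is adjacent to $a$. This proves the first statement.

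The distance is clearly at least $\|a-b\|$. If $a\ne b$, we may assume by symmetry
that $a_j<b_j$ for some $j$. Among such indices choose $j$ with $2a_j+j$ minimal. If
$a_{j-1}=a_j$, then $j-1$ would be a better choice, and if $a_{j+1}=a_j-1$, then $j+1$
would be. Hence increasing $a_j$ by $1$ gives a vertex of $\tX_n$, and induction on
$\|a-b\|$ finishes the proof.
\end{proof}

\subsection{Diameter and geodesics}

The numbers $a_j+j-1$ correspond to the partial sums of the encoding
in~\cite[Section~6.2]{ER}, and the two-case estimate that opens the next proof is
adapted from there. Jennings~\cite{Jennings} determines the diameter for a larger
family of graphs.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
(i) By Lemma~\ref{lem:cover}, the distance from $p(a)$ to $p(b)$ is the minimum of
$\|x-kn\one\|$ over all integers $k$, where $x=b-a$. If $n$ divides some $x_i$, choose
the lifts so that $x_i=0$. Then $\|x\|\le\sum_j|j-i|\le\binom n2$ by~\eqref{eq:lip}.
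Otherwise, again by~\eqref{eq:lip}, we can choose them so that $0<x_j<n$ for all $j$.
Then $\|x\|+\|x-n\one\|=n(n-1)$. In either case the distance is at most $\binom n2$.

Now $e=p(0)$ and $w_0=p(\delta)$, where $\delta=(n-1,\dots,2,1)$. The lifts of $w_0$
nearest to $0$ are $\delta$ and $\delta-n\one=(-1,-2,\dots,-(n-1))$, and both have
norm $\binom n2$.

(ii) The geodesics from $e$ to $w_0$ thus correspond to the geodesics in $\tX_n$ from
$0$ to one of these two lifts. The automorphism $a\mapsto(-a_{n-1},\dots,-a_1)$ fixes
$0$ and exchanges the two lifts, so it suffices to count the geodesics ending at
$\delta$. These are the walks that increase one coordinate at each step. For an
integer vector $a$ with $0\le a\le\delta$ entrywise, put
$$\lambda(a)=\{(r,r+j):1\le j\le n-1,\ 1\le r\le a_j\}\subseteq\Delta_n.$$
The inequalities $a_{j+1}\le a_j$ say that $\lambda(a)$ is closed under steps to the
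left, and the inequalities $a_j-1\le a_{j+1}$ say that it is closed under steps up.
Every shifted shape meets each diagonal in an initial segment. So $\lambda$ is a
bijection from the vertices $0\le a\le\delta$ to the shifted shapes, and it turns the
geodesics into the $g_n$ standard tableaux.

(iii) By Lemma~\ref{lem:cover}, a vertex $a$ lies on one of the lifted geodesics if
and only if $0\le a\le\delta$ or $\delta-n\one\le a\le0$. The first condition says
that all the lifted prefixes $[a_j+1,a_j+j]$ lie in $[n]$, and the second that all the
lifted suffixes $[a_j+j+1,a_j+n]$ do. The images under $p$ are therefore the
left-unimodal and the right-unimodal permutations. By Claim~\ref{claim:basic} and
reversal, there are $2^{n-1}$ of each kind, and only $e$ and $w_0$ are of both kinds.
\end{proof}

\subsection{Maximal chains}

An {\em inversion} of a permutation is a pair $(r,c)\in\Delta_n$ such that the letter
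$c$ precedes the letter $r$. The {\em weak order} compares permutations by inclusion
of their sets of inversions.

\begin{corollary}[{\cite[Corollary 5.5]{ER}}]
For $n\ge3$, the weak order restricted to $\U_n$ has $2g_n$ maximal chains.
\end{corollary}

\begin{proof}
Let $0\le a\le\delta$ be a vertex and let $(r,r+j)\in\Delta_n$. The prefixes of $p(a)$
are nested intervals, one of which is $[a_j+1,a_j+j]$. If $r\le a_j$, then every
prefix containing $r$ contains $r+j$. If $r>a_j$, then every prefix containing $r+j$
contains $r$. So the inversion set of $p(a)$ is $\lambda(a)$, and the left-unimodal
permutations form a poset with $g_n$ maximal chains. Conjugation by $w_0$ maps this
poset isomorphically onto the right-unimodal permutations.

Apart from $e$ and $w_0$, a left-unimodal permutation has the inversion $(1,2)$ and
lacks $(n-1,n)$, while the opposite holds for a right-unimodal one. Hence each maximal
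chain of $\U_n$ lies in exactly one of the two posets.
\end{proof}

\end{document}
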